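\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Vc}{V^{\alpha,p}_{\rm c}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of a perturbation theorem for SDEs]
{A short proof of a perturbation theorem for stochastic differential
equations in UMD Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ generate an analytic $C_0$-semigroup on a \textsc{umd} Banach space
$X$, and let $U$ solve
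\[
dU(t)=AU(t)\,dt+F(t,U(t))\,dt+G(t,U(t))\,dW_H(t),\qquad U(0)=x_0,
\]
where $F$ and $G$ satisfy global Lipschitz and linear growth conditions and
may take values in extrapolation spaces of $A$. Cox and Hausenblas proved
that replacing $A$ by a generator $A_0$ on a complemented subspace changes
$U$ by at most a constant times the distance between the two resolvents in
$\calL(X^A_{\delta-1},X)$.

We give a short proof of their theorem, with the same hypotheses, the same
norms and the same dependence of the constant. The only result of
vector-valued stochastic analysis that it uses is the It\^o isomorphism.
Existence and uniqueness for both equations are obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the dependence on the operator $A$ of the solution to
\begin{equation}\label{SDE}\tag{SDE}
\left\{\begin{aligned}
dU(t)&=AU(t)\,dt+F(t,U(t))\,dt+G(t,U(t))\,dW_H(t),\quad t\in[0,T],\\
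U(0)&=x_0.
\end{aligned}\right.
\end{equation}
The state space $X$ is a \textsc{umd} Banach space with type $\tau$, and $A$
generates an analytic semigroup $S$ on it. The coefficients $F$ and $G$ take
values in $X^A_{\theta_F}$ and $\calL(H,X^A_{\theta_G})$, where $X^A_\beta$
is the scale of fractional domain and extrapolation spaces of $A$. The
precise hypotheses are listed in Section \ref{ss:SDE}.

The question arises when \eqref{SDE} is discretised in space. One then has a
bounded projection $P_0$ onto a closed subspace $X_0$, with inclusion
$i_{X_0}:X_0\to X$, and a generator $A_0$ of an analytic semigroup $S_0$ on
$X_0$. The approximating equation is
\begin{equation}\label{SDE0}\tag{SDE$_0$}
\left\{\begin{aligned}
dU^{(0)}(t)&=A_0U^{(0)}(t)\,dt+P_0F(t,U^{(0)}(t))\,dt
  +P_0G(t,U^{(0)}(t))\,dW_H(t),\\
U^{(0)}(0)&=P_0y_0.
\end{aligned}\right.
\end{equation}
Cox and Hausenblas \cite[Theorem 3.1]{CH} measure the perturbation by
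\begin{equation}\label{eq:D}
D_\delta(A,A_0):=\|R(\lambda_0:A)-i_{X_0}R(\lambda_0:A_0)P_0\|
  _{\calL(X^A_{\delta-1},X)}.
\end{equation}
For $p>2$ and $\delta\in[0,1]$ with
$\delta<\min\{\frac32-\frac1\tau+\theta_F,\frac12-\frac1p+\theta_G\}$ they
prove that
\[
\|U-U^{(0)}\|_{\Vc}\lesssim\|x_0-y_0\|_{L^p(\Omega;X)}
 +D_\delta(A,A_0)\big(1+\|x_0\|_{L^p(\Omega;X^A_\delta)}\big).
\]
The norm on the left is the sum of the norm of $L^p(\Omega;C([0,T];X))$ and
a weighted $\gamma$-radonifying norm. Our aim is a simple proof of this
result, which is stated in full as Theorem \ref{t:main} below.

Well-posedness of \eqref{SDE} in this setting is due to van Neerven, Veraar
and Weis \cite{NVW08}. Kunze and van Neerven \cite{KN} proved convergence of
the solutions under strong resolvent convergence. The quantitative theorem is
applied to Yosida approximations in \cite{CH}, and to Galerkin and finite
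element methods in \cite{CH2}.

The only earlier proof of the theorem that we know is the one in \cite{CH}.
It combines the existence and spatial regularity theory of \cite{NVW08},
$\gamma$-boundedness and the Kalton--Weis multiplier theorem, an estimate for
$\gamma$-norms of stochastic integrals from \cite{CN}, the stochastic Fubini
theorem, and an embedding of H\"older spaces into $\gamma$-spaces. This gives
the estimate on short time intervals, which are then joined together. None of
these tools is used here.

We start instead from an integration by parts. Let $M$ be an indefinite
Bochner or It\^o integral, extended by zero to negative times, and let $\Psi$
be an operator-valued kernel. Formally,
\begin{equation}\label{eq:idea}
\int_0^t\Psi(t-s)\,dM(s)=\Psi(T)M(t)-\int_0^T\Psi'(r)\,[M(t)-M(t-r)]\,dr.
\end{equation}
The operator $\Psi'(r)$ does not depend on $t$, so it can be taken out of the
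$\Vc$-norm at the price of its operator norm. What remains is to bound the
process $M-M(\cdot-r)$ by a power of $r$. This is Lemma \ref{l:incr}. No
semigroup occurs in it, and it reduces to estimates for finite sums. With an
exponential weight in the norm, one application of the contraction principle
on the whole of $[0,T]$ then gives existence, uniqueness and the error bound.

Several of the ingredients are known. Formula \eqref{eq:idea} is a form of
the pathwise mild solution formula of Pronk and Veraar \cite{PV}, and kernels
are also written as integrals of their derivatives in \cite[Lemma 2.17]{CH}.
The dyadic telescoping in Lemma \ref{l:incr} is Kolmogorov's chaining
argument, and the use of type to control $\gamma$-norms by increments
underlies the Besov embeddings of \cite{KNVW}. Exponential weights go back to
Bielecki \cite{Bie}. From \cite{CH} we keep the splitting of the error, the
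resolvent argument behind Proposition \ref{p:SG}, and the idea of proving
uniqueness for small $\alpha$ by raising $\alpha$ in steps. Our contribution
is Lemma \ref{l:incr}, which estimates the increments in the full norm of the
solution space, and the reduction of the theorem to it.

Section \ref{sec:prelim} recalls the setting and proves the estimates for
increments and convolutions. Section \ref{sec:pert} contains the theorem and
its proof.

\subsection*{Notation}
We write $\calL(Y,X)$ for the bounded operators from $Y$ to $X$, $\rho(A)$
for the resolvent set, and $R(\lambda:A)=(\lambda-A)^{-1}$. Real spaces are
complexified when resolvents are considered. The numbers $T>0$ and
$p\in(2,\infty)$ are fixed, and all processes are zero at negative times.

The constant in $\lesssim$ may depend on $X$, $T$, $p$, the exponents in
question, and the quantities $\omega$, $\theta$, $K$, $\lambda_0$, $\|P_0\|$,
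$\Lip(F)$, $M(F)$, $\Lip_\gamma(G)$, $M_\gamma(G)$ introduced below. It never
depends on the parameter $\mu$ of Section \ref{ss:norms}. It depends on
$D_\delta(A,A_0)$ only where this is stated.

\section{Preliminaries}\label{sec:prelim}

\subsection{Analytic semigroups}
Let $\Sigma_\varphi=\{z\neq0:|\arg z|<\varphi\}$, and let $\omega\ge0$,
$\theta\in(0,\frac\pi2)$ and $K>0$. A generator $A$ is \emph{of type}
$(\omega,\theta,K)$ if $\omega+\Sigma_{\frac\pi2+\theta}\subset\rho(A)$ and
$\|R(\lambda:A)\|\le K|\lambda-\omega|^{-1}$ on this sector.

Put $\Lambda=\omega+1-A$. We give $X_\beta=X_\beta^A$ the norm
$\|\Lambda^\beta x\|$. It is the domain of $\Lambda^\beta$ if $\beta\ge0$,
and the completion of $X$ if $\beta<0$. (Other shifts of $A$ give equivalent
norms.) Each $X_\beta$ is isometric to $X$. Operators defined on $X$ act on
$X_\beta$ by restriction or by continuous extension.

We use the standard estimates $\|\Lambda^{-\beta}\|\lesssim1$ for
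$\beta\ge0$, and
$\|\Lambda^\kappa x\|\lesssim\|x\|^{1-\kappa}\|\Lambda x\|^\kappa$ for
$\kappa\in[0,1]$ and $x\in D(A)$; see \cite[Section 2.6]{Pazy}. Since
$\Lambda R(\lambda:A)=I+(\omega+1-\lambda)R(\lambda:A)$, the second one gives
\begin{equation}\label{eq:res}
\|\Lambda^\kappa R(\lambda:A)\|\lesssim|\lambda-\omega|^{\kappa-1},
\qquad\lambda\in\omega+\Sigma_{\frac\pi2+\theta},\quad
|\lambda-\omega|\ge T^{-1}\cos\tfrac\theta2 .
\end{equation}

\subsection{Stochastic differential equations}

\subsubsection{Stochastic integration in \textsc{umd} Banach spaces}
Let $W_H$ be an $H$-cylindrical Brownian motion on a filtered probability
space $(\Omega,(\calF_t)_{t\ge0},\mathbb P)$. Let $(\gamma_k)$ be independent
standard Gaussian variables on a second space $\Omega'$, with expectation
$\E'$. From now on $X$ is a \textsc{umd} space with type $\tau\in[1,2]$, and
$Y$ is a space isometric to $X$. Type is used in the form
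\begin{equation}\label{eq:type}
\Big(\E'\Big\|\sum_{k=1}^n\gamma_ky_k\Big\|^2\Big)^{1/2}
\lesssim\Big(\sum_{k=1}^n\|y_k\|^\tau\Big)^{1/\tau},\qquad y_k\in Y.
\end{equation}

The Banach spaces of $\gamma$-radonifying operators from $L^2(0,t)$ and
$L^2(0,t;H)$ into $Y$ are denoted by $\gamma(0,t;Y)$ and $\gamma(0,t;H,Y)$. A
function $\Phi$ is identified with the operator $R$ that it represents, which
is determined by $R^*y^*=\Phi^*y^*$ for $y^*\in Y^*$. For orthogonal
$g_1,\dots,g_n\in L^2(0,t)$ we have, by definition,
\begin{equation}\label{eq:gamma}
\Big\|\sum_{k=1}^ng_k\otimes y_k\Big\|_{\gamma(0,t;Y)}
=\Big(\E'\Big\|\sum_{k=1}^n\gamma_k\|g_k\|_{L^2}\,y_k\Big\|^2\Big)^{1/2}.
\end{equation}
The $\gamma$-norms are invariant under translation in time. They have the
ideal property $\|gL\Phi\|_\gamma\le\|g\|_\infty\|L\|\,\|\Phi\|_\gamma$ for
bounded scalar functions $g$ and fixed operators $L$. The map
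$r\mapsto1_{(r,t)}\Phi$ is continuous in the $\gamma$-norm. See
\cite[Section 2.2]{NVW07} for these facts.

Operator-valued processes are understood to be $H$-strongly measurable. We
use the It\^o isomorphism of \cite[Section 3]{NVW07}: an adapted process
$\Phi$ is $L^p$-stochastically integrable on $(0,t)$ if and only if it
represents an element of $L^p(\Omega;\gamma(0,t;H,Y))$, and then
\begin{equation}\label{eq:ito}
\Big\|\int_0^t\Phi\,dW_H\Big\|_{L^p(\Omega;Y)}
\eqsim\|\Phi\|_{L^p(\Omega;\gamma(0,t;H,Y))}.
\end{equation}
Indefinite stochastic integrals are taken with continuous paths.

\subsubsection{The SDE}\label{ss:SDE}
The standing hypotheses are those of \cite{CH}.
\begin{description}
\item[(A)] $A$ generates an analytic $C_0$-semigroup $S$ on $X$.
\item[(F)] $F:[0,T]\times X\to X_{\theta_F}$, with
$\theta_F>\frac1\tau-\frac32$. Each $F(\cdot,x)$ is strongly measurable, and
\[
\|F(t,x)-F(t,y)\|\le\Lip(F)\|x-y\|,\qquad\|F(t,x)\|\le M(F)(1+\|x\|).
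\]
\item[(G)] $G:[0,T]\times X\to\calL(H,X_{\theta_G})$, with
$\theta_G>-\frac12$. Each $G(\cdot,x)h$ is strongly measurable. For all
$\alpha\in[0,\frac12)$, $t\in(0,T]$ and simple $\phi,\psi:[0,T]\to X$,
writing $w=(t-\cdot)^{-\alpha}$,
\begin{align*}
\|w[G(\cdot,\phi)-G(\cdot,\psi)]\|_{\gamma(0,t;H,X_{\theta_G})}
 &\le\Lip_\gamma(G)\|w(\phi-\psi)\|_{L^2(0,t;X)\cap\gamma(0,t;X)},\\
\|wG(\cdot,\phi)\|_{\gamma(0,t;H,X_{\theta_G})}
 &\le M_\gamma(G)\big(1+\|w\phi\|_{L^2(0,t;X)\cap\gamma(0,t;X)}\big).
\end{align*}
\end{description}
As usual in this setting (see \cite[Section 5]{NVW08}), the map
$\phi\mapsto G(\cdot,\phi)$ and the two inequalities in (G) are extended by
density to all $\phi$, $\psi$ for which the right-hand sides are finite.

\begin{definition}
For $\alpha\in[0,\frac12)$, let $V^\alpha(Y)=\Vc([0,T]\times\Omega;Y)$ be the
space of continuous adapted $Y$-valued processes $u$ such that
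\[
\|u\|_{V^\alpha}:=\|u\|_{L^p(\Omega;C([0,T];Y))}
+\sup_{0<t\le T}\|(t-\cdot)^{-\alpha}u\|_{L^p(\Omega;\gamma(0,t;Y))}<\infty .
\]
\end{definition}

By the ideal property, $V^{\alpha'}(Y)$ embeds continuously into
$V^\alpha(Y)$ when $\alpha\le\alpha'$. We abbreviate
\[
(\Psi*f)(t)=\int_0^t\Psi(t-s)f(s)\,ds,\qquad
(\Psi\diamond\Phi)(t)=\int_0^t\Psi(t-s)\Phi(s)\,dW_H(s).
\]
A \emph{solution} to \eqref{SDE} in $V^\alpha(X)$ is an element $U$ of this
space such that, for every $t\in[0,T]$, the process $S(t-\cdot)G(\cdot,U)$ is
stochastically integrable on $(0,t)$ and, almost surely,
\[
U(t)=S(t)x_0+(S*F(\cdot,U))(t)+(S\diamond G(\cdot,U))(t).
\]
Solutions to \eqref{SDE0} in $V^\alpha(X_0)$ are defined in the same way,
with $S_0(\cdot)P_0$ in place of $S$ and $y_0$ in place of $x_0$.

\subsubsection{Weighted norms}\label{ss:norms}
Let $\mu\ge1$ be a parameter, to be chosen in Section \ref{sec:pert}. For a
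strongly measurable process $u$, not necessarily continuous, set
\begin{align*}
|u|_\infty&=\sup_{0<t\le T}e^{-\mu t}
  \big(\E\|u\|^p_{L^\infty(0,t;Y)}\big)^{1/p},\\
|u|_\alpha&=\sup_{0<t\le T}e^{-\mu t}
  \|(t-\cdot)^{-\alpha}u\|_{L^p(\Omega;\gamma(0,t;Y))},\qquad
\|u\|_\alpha=|u|_\infty+|u|_\alpha .
\end{align*}
For operator-valued $\Phi$ we define $|\Phi|_\alpha$ likewise, using
$\gamma(0,t;H,Y)$. On $V^\alpha(Y)$ we have
\begin{equation}\label{eq:equiv}
\|u\|_\alpha\le\|u\|_{V^\alpha}\le e^{\mu T}\|u\|_\alpha .
\end{equation}
Each norm $N\in\{|\cdot|_\infty,|\cdot|_\alpha,\|\cdot\|_\alpha\}$ has the
following properties.
\begin{itemize}
\item[(N1)] For Borel sets $B\subset[0,T]$, bounded operators $L$ and $h\ge0$,
\[
N(1_Bu)\le N(u),\qquad N(Lu)\le\|L\|N(u),\qquad
N(u(\cdot-h))\le e^{-\mu h}N(u).
\]
\item[(N2)] If $(u_n)$ is $N$-Cauchy and $u_n\to u$ in measure on
$(0,T)\times\Omega$, then $N(u_n-u)\to0$.
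\end{itemize}
Property (N1) follows from the ideal property and translation invariance. For
$|\cdot|_\infty$, (N2) is Fatou's lemma. For $|\cdot|_\alpha$, note that
$(t-\cdot)^{-\alpha}u_n$ has a limit in $L^p(\Omega;\gamma(0,t;Y))$, and
testing with functionals shows that $(t-\cdot)^{-\alpha}u$ represents this
limit. It follows from (N2) that $V^\alpha(Y)$ is complete.

Finally, $(t-\cdot)^{-\alpha}$ is bounded in $L^2(0,t)$, uniformly in
$t\le T$. Hence (F) and (G) give, for $u,v\in V^\alpha(X)$,
\begin{equation}\label{eq:FG}
\begin{aligned}
|F(\cdot,u)-F(\cdot,v)|_\infty+|G(\cdot,u)-G(\cdot,v)|_\alpha
  &\lesssim\|u-v\|_\alpha,\\
|F(\cdot,u)|_\infty+|G(\cdot,u)|_\alpha&\lesssim1+\|u\|_\alpha .
\end{aligned}
\end{equation}

\subsection{Estimates for (stochastic) convolutions}
In this subsection $0\le\alpha\le\alpha'<\frac12$. The $Y$-valued process $f$
and the $\calL(H,Y)$-valued process $\Phi$ are adapted, with
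$|f|_\infty<\infty$ and $|\Phi|_\alpha<\infty$. We write
$\Delta_ru=u-u(\cdot-r)$.

\begin{lemma}\label{l:incr}
Let $0<r\le T$ and $\varrho=\min\{r,1/\mu\}$.
\begin{enumerate}
\item[(a)] If $M(t)=\int_0^tf\,ds$, then
$\|\Delta_rM\|_\alpha\lesssim\varrho^{\frac32-\frac1\tau}|f|_\infty$.
\item[(b)] If $M(t)=\int_0^t\Phi\,dW_H$, then
\[
|\Delta_rM|_\infty\lesssim\varrho^{\alpha-\frac1p}|\Phi|_\alpha
\qquad\text{and}\qquad
|\Delta_rM|_{\alpha'}\lesssim
\varrho^{\frac12-\frac1p-(\alpha'-\alpha)}|\Phi|_\alpha,
\]
each estimate being valid when its exponent is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalise so that $|f|_\infty=1$, respectively $|\Phi|_\alpha=1$. Each claim
then reads $N(\Delta_rM)\lesssim\varrho^\nu$, for one of our norms $N$ and
some $\nu>0$.

\smallskip\noindent\textbf{Part 1: reduction to finite sums.}
For $h>0$ put $M_h(s)=M(h\lfloor s/h\rfloor)$ and $d_h=\Delta_hM_h$. We claim
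that it suffices to prove
\begin{equation}\label{eq:step}
N(d_h)\lesssim h^\nu,\qquad h>0.
\end{equation}
Indeed, $M_h-M_{2h}=1_Bd_h$, where $B$ is the union of the intervals
$[kh,(k+1)h)$ with $k$ odd. Also $M_h\to M$ pathwise as $h\downarrow0$.
Telescoping, and using (N1) and (N2), we get
\[
N(M-M_h)\le\sum_{j\ge1}N(d_{2^{-j}h})\lesssim h^\nu .
\]
Now use the identities
\[
\Delta_rM=d_r+\Delta_r(M-M_r),\qquad
M=(M-M_h)+\sum_{k\ge0}d_h(\cdot-kh),
\]
where the last sum is finite. By (N1), the first gives
$N(\Delta_rM)\lesssim r^\nu$. The second, with $h=1/\mu$, gives
$N(\Delta_rM)\le2N(M)\lesssim\mu^{-\nu}(1+\sum_{k\ge0}e^{-k})$. This proves
the claim.

Since $d_h$ vanishes on $[0,h)$, in proving \eqref{eq:step} we may fix
$h\le t\le T$ and work on $(0,t)$. Let $n=\lfloor t/h\rfloor\le T/h$. For
$1\le k\le n$ put
\[
m_k=M(kh)-M((k-1)h),\qquad
c_k^2=\int_{kh}^{\min\{(k+1)h,\,t\}}(t-v)^{-2\alpha'}\,dv,
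\]
where $\alpha'=\alpha$ in case (a). As $d_h=m_k$ on $[kh,(k+1)h)$, formula
\eqref{eq:gamma} yields
\begin{equation}\label{eq:sums}
\begin{aligned}
\|d_h\|_{L^\infty(0,t;Y)}&\le\max_{k\le n}\|m_k\|,\\
\|(t-\cdot)^{-\alpha'}d_h\|_{\gamma(0,t;Y)}
 &=\Big(\E'\Big\|\sum_{k=1}^n\gamma_kc_km_k\Big\|^2\Big)^{1/2}.
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Part 2: the Bochner integral.}
Here $\|m_k\|\le h\|f\|_{L^\infty(0,t;Y)}$. By H\"older's inequality,
\[
\Big(\sum_{k=1}^nc_k^\tau\Big)^{1/\tau}
\le n^{\frac1\tau-\frac12}\Big(\sum_{k=1}^nc_k^2\Big)^{1/2}
\lesssim h^{\frac12-\frac1\tau}.
\]
In view of \eqref{eq:type} and $h\lesssim h^{\frac32-\frac1\tau}$, both
quantities in \eqref{eq:sums} are
$\lesssim h^{\frac32-\frac1\tau}\|f\|_{L^\infty(0,t;Y)}$. Taking
$L^p(\Omega)$-norms proves \eqref{eq:step} in case (a).

\smallskip\noindent\textbf{Part 3: the It\^o integral.}
Now $m_k=\int_{I_k}\Phi\,dW_H$ with $I_k=((k-1)h,kh)$. We twice use that the
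$L^p$-norm of a maximum of $n$ random variables is at most
$n^{1/p}\lesssim h^{-1/p}$ times the largest of their $L^p$-norms.

On $I_k$ we have $1\le h^\alpha(kh-\cdot)^{-\alpha}$. So \eqref{eq:ito} gives
$\|m_k\|_{L^p(\Omega;Y)}\lesssim h^\alpha e^{\mu t}$, and therefore
$|d_h|_\infty\lesssim h^{\alpha-\frac1p}$.

For the $\gamma$-norm, take $s\in I_k$ and $b=\min\{2h,t-s\}$. The interval
of integration defining $c_k$ lies in $[s,s+b]$. The function
$(t-\cdot)^{-2\alpha'}$ is nondecreasing, so its mean over $(s,s+b)$ is at
most its mean over $(s,t)$. Thus $c_k^2\le b(t-s)^{-2\alpha'}/(1-2\alpha')$,
and
\[
c_k(t-s)^\alpha\lesssim b^{\frac12}(t-s)^{-(\alpha'-\alpha)}
\le b^{\frac12-(\alpha'-\alpha)}\lesssim h^{\frac12-(\alpha'-\alpha)},
\qquad s\in I_k .
\]
For fixed values of the $\gamma_k$, the sum $\sum_k\gamma_kc_km_k$ is the
stochastic integral of $\sum_k\gamma_kc_k1_{I_k}\Phi$. The $I_k$ are
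disjoint, so \eqref{eq:ito} and the ideal property give
\[
\Big\|\sum_{k=1}^n\gamma_kc_km_k\Big\|_{L^p(\Omega;Y)}
\lesssim h^{\frac12-(\alpha'-\alpha)}\max_{k\le n}|\gamma_k|\;
\|(t-\cdot)^{-\alpha}\Phi\|_{L^p(\Omega;\gamma(0,t;H,Y))}.
\]
The last norm is at most $e^{\mu t}$. Take $L^p(\Omega')$-norms. Since
$p\ge2$, Fubini's theorem and \eqref{eq:sums} give
$|d_h|_{\alpha'}\lesssim h^{\frac12-\frac1p-(\alpha'-\alpha)}$.
\end{proof}

For $\kappa\ge0$ and $\Psi\in C^1((0,T];\calL(Y,X))$ define
\[
[\Psi]_{\kappa,Y}=\sup_{0<r\le T}r^\kappa
\big(\|\Psi(r)\|_{\calL(Y,X)}+r\|\Psi'(r)\|_{\calL(Y,X)}\big).
\]

\begin{proposition}\label{p:conv}
Suppose that $[\Psi]_{\kappa,Y}<\infty$.
\begin{enumerate}
\item[(a)] If $\kappa=0$, $\Psi$ is strongly continuous on $[0,T]$, and
$y\in L^p(\Omega,\calF_0;Y)$, then $\Psi y\in V^\alpha(X)$ and
$\|\Psi y\|_\alpha\lesssim[\Psi]_{0,Y}\|y\|_{L^p(\Omega;Y)}$.
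\item[(b)] If $0<\eps<\frac32-\frac1\tau-\kappa$, then
$\Psi*f\in V^\alpha(X)$ and
\[\|\Psi*f\|_\alpha\lesssim\mu^{-\eps}[\Psi]_{\kappa,Y}|f|_\infty.\]
\item[(c)] If $0<\eps<\alpha-\frac1p-\kappa$, then
$(\Psi\diamond\Phi)(t)$ exists for every $t$, this process has a modification
in $V^\alpha(X)$, and
\[\|\Psi\diamond\Phi\|_\alpha\lesssim\mu^{-\eps}[\Psi]_{\kappa,Y}|\Phi|_\alpha.\]
\item[(d)] Let $\alpha'-\alpha<\frac12-\frac1p-\kappa$. If
$(\Psi\diamond\Phi)(t)$ exists for every $t$ and this process has a
continuous modification $Z$, then $|Z|_{\alpha'}<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $[\Psi]_{\kappa,Y}=|f|_\infty=|\Phi|_\alpha=1$.

In (a) the bound for $|\Psi y|_\infty$ is clear. With
$w=(t-\cdot)^{-\alpha}$ we have, on $(0,t)$,
\[
w\Psi y=w\otimes\Psi(T)y-\int_0^T(1_{(0,r)}w)\otimes\Psi'(r)y\,dr .
\]
Since $\|1_{(0,r)}w\|_{L^2(0,t)}\lesssim r^{\frac12-\alpha}$, the integrand
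has norm $\lesssim r^{-\frac12-\alpha}\|y\|_{L^p(\Omega;Y)}$ in
$L^p(\Omega;\gamma(0,t;X))$. This is integrable, and (a) follows.

We prove (b), (c) and (d) together. Let $M$ be the indefinite integral of $f$
or $\Phi$, and let $(N,\nu)$ be, respectively,
\[
\big(\|\cdot\|_\alpha,\ \tfrac32-\tfrac1\tau\big),\qquad
\big(\|\cdot\|_\alpha,\ \alpha-\tfrac1p\big),\qquad
\big(|\cdot|_{\alpha'},\ \tfrac12-\tfrac1p-(\alpha'-\alpha)\big).
\]
In (d) pick any $\eps\in(0,\nu-\kappa)$. In all three cases Lemma
\ref{l:incr} (with $\alpha'=\alpha$ for (c)) gives
$N(\Delta_rM)\lesssim\varrho^\nu\le\mu^{-\eps}r^{\nu-\eps}$. Hence, by (N1),
\begin{equation}\label{eq:power}
N(\Psi(r)\Delta_rM)+rN(\Psi'(r)\Delta_rM)
\lesssim\mu^{-\eps}r^{\nu-\kappa-\eps},
\end{equation}
and the exponent of $r$ is positive.

For $\eta,v\in(0,T]$ the fundamental theorem of calculus gives
\[
1_{\{v\ge\eta\}}\Psi(v)=\Psi(T)-1_{\{v<\eta\}}\Psi(\eta)
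-\int_\eta^T1_{\{v<r\}}\Psi'(r)\,dr .
\]
Put $v=t-s$ and integrate against $dM(s)$ over $(0,t)$. This shows that, for
each $t$, almost surely $\int_0^{\max\{t-\eta,0\}}\Psi(t-s)\,dM(s)=Z_\eta(t)$,
where $Z_\eta$ is the continuous adapted process
\begin{equation}\label{eq:parts}
Z_\eta:=\Psi(T)\Delta_TM-\Psi(\eta)\Delta_\eta M
-\int_\eta^T\Psi'(r)\Delta_rM\,dr .
\end{equation}
For $f$, the two integrals are interchanged by Fubini's theorem. For $\Phi$,
the map $r\mapsto1_{(t-r,t)}\Psi'(r)\Phi$ is continuous from $[\eta,T]$ into
$L^p(\Omega;\gamma(0,t;H,X))$, and by \eqref{eq:ito} stochastic integration
is a bounded operator, so it commutes with the integral over $r$.

The integrand in \eqref{eq:parts} is $N$-continuous in $r$, because
$\Delta_{r+h}M-\Delta_rM=(\Delta_hM)(\cdot-r)$. Applying (N2) to Riemann
sums, we may therefore take $N$ inside the integral. Now \eqref{eq:power}
shows that $N(Z_\eta)\lesssim\mu^{-\eps}$ and that $(Z_\eta)$ is $N$-Cauchy
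as $\eta\downarrow0$. It remains to identify the limit.

In (b) we have $\kappa<1$, so $Z_\eta\to\Psi*f$ pathwise, uniformly on
$[0,T]$. In (c), $Z_\eta$ converges in $V^\alpha(X)$, so $Z_\eta(t)$
converges in $L^p(\Omega;X)$ for each $t$. By \eqref{eq:ito} the truncated
integrands $1_{(0,t-\eta)}\Psi(t-\cdot)\Phi$ converge in
$L^p(\Omega;\gamma(0,t;H,X))$. Their limit is represented by
$\Psi(t-\cdot)\Phi$, which is thus stochastically integrable, with integral
$\lim_\eta Z_\eta(t)$. In (d), $Z_\eta(t)\to Z(t)$ almost surely for each
$t$, along any sequence $\eta\downarrow0$, by continuity of a stochastic
integral in its upper limit. So (N2) applies.
\end{proof}

\section{The perturbation theorem}\label{sec:pert}

Let (A), (F) and (G) hold. Let $P_0$ be a bounded projection of $X$ onto a
closed subspace $X_0$, and let $A_0$ generate an analytic $C_0$-semigroup
$S_0$ on $X_0$. Put $\tilde S_0(t)=i_{X_0}S_0(t)P_0$. If $\theta_F$ or
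$\theta_G$ is negative, then $S_0(t)P_0$ acts on the coefficient through its
continuous extension, which exists for $t>0$ by Proposition \ref{p:SG}.

\begin{theorem}[Cox and Hausenblas]\label{t:main}
Let $A$ and $A_0$ both be of type $(\omega,\theta,K)$. Let $p\in(2,\infty)$
and $\delta\in[0,1]$ satisfy
\[
\delta<\min\{\tfrac32-\tfrac1\tau+\theta_F,\ \tfrac12-\tfrac1p+\theta_G\},
\]
and assume that the quantity $D=D_\delta(A,A_0)$ in \eqref{eq:D} is finite
for some $\lambda_0\in\rho(A)\cap\rho(A_0)$. Let
$x_0\in L^p(\Omega,\calF_0;X_\delta^A)$ and $y_0\in L^p(\Omega,\calF_0;X)$.

Then, for every $\alpha\in[0,\frac12)$, equation \eqref{SDE} has a unique
solution $U\in V^\alpha(X)$, equation \eqref{SDE0} has a unique solution
$U^{(0)}\in V^\alpha(X_0)$, and
\begin{equation}\label{eq:main}
\|U-i_{X_0}U^{(0)}\|_{V^\alpha}\le C\Big(\|x_0-y_0\|_{L^p(\Omega;X)}
+D\big(1+\|x_0\|_{L^p(\Omega;X_\delta^A)}\big)\Big).
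\end{equation}
Apart from $X$, $T$, $\lambda_0$ and the exponents, $C$ depends only on
$\|P_0\|$, $\omega$, $\theta$, $K$, an upper bound for $1+D$, and $\Lip(F)$,
$M(F)$, $\Lip_\gamma(G)$, $M_\gamma(G)$.
\end{theorem}

The two generators enter the proof only through the following estimates,
which correspond to the operator norm bounds in \cite[Proposition 3.2]{CH}.
We prove them after the theorem.

\begin{proposition}\label{p:SG}
In the setting of Theorem \ref{t:main} we have, for every $\kappa\in[0,1]$,
\[
[S-\tilde S_0]_{\kappa,X_{\delta-\kappa}}\lesssim D,\qquad
[S]_{\kappa,X_{\delta-\kappa}}\lesssim1,\qquad
[S]_{0,X}+[\tilde S_0]_{0,X}\lesssim1 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Replacing $\theta_F$ and $\theta_G$ by their minima with $\delta$ preserves
the hypotheses, and changes the constants in (F) and (G) by bounded factors.
So we may assume that
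\[
\kappa_F:=\delta-\theta_F\in[0,\tfrac32-\tfrac1\tau),\qquad
\kappa_G:=\delta-\theta_G\in[0,\tfrac12-\tfrac1p).
\]
For $\Psi\in\{S,\tilde S_0,S-\tilde S_0\}$ write
\[
\calK_\Psi(u)=\Psi*F(\cdot,u)+\Psi\diamond G(\cdot,u),\qquad
[\Psi]=[\Psi]_{\kappa_F,X_{\theta_F}}+[\Psi]_{\kappa_G,X_{\theta_G}}.
\]
By Proposition \ref{p:SG}, $[S]\lesssim1$ and $[S-\tilde S_0]\lesssim D$, so
$[\tilde S_0]\lesssim1+D$. In Parts 1 and 2 we assume that
$\kappa_G+\frac1p<\alpha<\frac12$.

\smallskip\noindent\textbf{Part 1: existence and uniqueness.}
Fix $0<\eps<\min\{\frac32-\frac1\tau-\kappa_F,\ \alpha-\frac1p-\kappa_G\}$.
By Proposition \ref{p:conv}(b),(c) and \eqref{eq:FG}, $\calK_\Psi$ maps
$V^\alpha(X)$ into itself, and
\begin{equation}\label{eq:K}
\begin{aligned}
\|\calK_\Psi(u)-\calK_\Psi(v)\|_\alpha&\le C_1\mu^{-\eps}[\Psi]\,\|u-v\|_\alpha,\\
\|\calK_\Psi(u)\|_\alpha&\le C_1\mu^{-\eps}[\Psi]\,(1+\|u\|_\alpha),
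\end{aligned}
\end{equation}
with $C_1\lesssim1$. Choose $\mu\ge1$, with $\mu\lesssim(1+D)^{1/\eps}$, such
that $C_1\mu^{-\eps}[\Psi]\le\frac12$ for $\Psi=S$ and $\Psi=\tilde S_0$. By
Proposition \ref{p:conv}(a), $Sx_0$ and $\tilde S_0y_0$ belong to
$V^\alpha(X)$. The contraction principle gives unique
$U,U^{(0)}\in V^\alpha(X)$ with
\[
U=Sx_0+\calK_S(U),\qquad U^{(0)}=\tilde S_0y_0+\calK_{\tilde S_0}(U^{(0)}).
\]
Since $P_0\tilde S_0=\tilde S_0$, we have
$U^{(0)}=P_0U^{(0)}\in V^\alpha(X_0)$. These are the required solutions. The
second line of \eqref{eq:K} also gives
$\|U\|_\alpha\le2\|Sx_0\|_\alpha+1\lesssim1+\|x_0\|_{L^p(\Omega;X)}$.

\smallskip\noindent\textbf{Part 2: the error.}
As $\calK_\Psi$ is linear in $\Psi$,
\[
U-U^{(0)}=\tilde S_0(x_0-y_0)+(S-\tilde S_0)x_0+\calK_{S-\tilde S_0}(U)
+\big(\calK_{\tilde S_0}(U)-\calK_{\tilde S_0}(U^{(0)})\big).
\]
The last term has norm at most $\frac12\|U-U^{(0)}\|_\alpha$ and is absorbed
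on the left. For the first two terms use Propositions \ref{p:conv}(a) and
\ref{p:SG}, with $Y=X$ and $Y=X_\delta$ respectively. For the third use
\eqref{eq:K}. The result is
\[
\|U-U^{(0)}\|_\alpha\lesssim\|x_0-y_0\|_{L^p(\Omega;X)}
+D\|x_0\|_{L^p(\Omega;X_\delta)}+D(1+\|U\|_\alpha).
\]
Together with the bound for $\|U\|_\alpha$ and \eqref{eq:equiv}, this proves
\eqref{eq:main} with $C\lesssim e^{\mu T}$.

\smallskip\noindent\textbf{Part 3: the remaining values of $\alpha$.}
Existence and \eqref{eq:main} pass to smaller $\alpha$, because the spaces
$V^\alpha$ are nested. For uniqueness, let $\alpha\in[0,\frac12)$ and let
$u\in V^\alpha(X)$ solve one of the two equations. Denote its kernel and
initial value by $(\Psi,z)\in\{(S,x_0),(\tilde S_0,y_0)\}$. Take
$\alpha'\in(\alpha,\frac12)$ with $\alpha'-\alpha<\frac12-\frac1p-\kappa_G$.
By \eqref{eq:FG} and Proposition \ref{p:conv}(a),(b), the processes $\Psi z$
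and $\Psi*F(\cdot,u)$ belong to $V^{\alpha'}(X)$. The process
$Z=u-\Psi z-\Psi*F(\cdot,u)$ is a continuous modification of
$\Psi\diamond G(\cdot,u)$, so $|Z|_{\alpha'}<\infty$ by Proposition
\ref{p:conv}(d). Thus $u\in V^{\alpha'}(X)$. After finitely many such steps
the exponent exceeds $\kappa_G+\frac1p$, and the uniqueness in Part 1
applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:SG}]
Write $R(\lambda)=R(\lambda:A)$ and
$\tilde R(\lambda)=i_{X_0}R(\lambda:A_0)P_0$, and let $\lambda$ be as in
\eqref{eq:res}. Both families satisfy the resolvent identity, and
$(\lambda_0-A)R(\lambda)=I+(\lambda_0-\lambda)R(\lambda)$. Multiplying out,
we find, as in \cite[Lemma 3.3]{CH},
\[
R(\lambda)-\tilde R(\lambda)
=\big[I+(\lambda_0-\lambda)\tilde R(\lambda)\big]\,
 \big[R(\lambda_0)-\tilde R(\lambda_0)\big]\,
 \big[(\lambda_0-A)R(\lambda)\big].
\]
The first factor has norm $\lesssim1$ on $X$. The second has norm $D$ from
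$X_{\delta-1}$ to $X$. The norm of the third, from $X_{\delta-\kappa}$ to
$X_{\delta-1}$, is
$\|(\lambda_0-A)\Lambda^{-1}\Lambda^\kappa R(\lambda)\|
\lesssim|\lambda-\omega|^{\kappa-1}$ by \eqref{eq:res}. Similarly,
\[
\|R(\lambda)\|_{\calL(X_{\delta-\kappa},X)}
=\|\Lambda^{-\delta}\Lambda^\kappa R(\lambda)\|
\lesssim|\lambda-\omega|^{\kappa-1},
\]
while $R(\lambda)$ and $\tilde R(\lambda)$ have norm
$\lesssim|\lambda-\omega|^{-1}$ on $X$.

Let $\Gamma$ be the upwards oriented boundary of $1+\Sigma_{(\pi+\theta)/2}$,
and note that $|z|\ge\cos\frac\theta2$ on $\Gamma$. By the Dunford
representation of analytic semigroups \cite[Theorem 1.7.7]{Pazy}, each kernel
$\Psi$ in the statement has the form
\[
\Psi(t)=\frac1{2\pi i}\int_{\omega+T^{-1}\Gamma}e^{\lambda t}Q(\lambda)\,d\lambda,
\qquad\|Q(\lambda)\|_{\calL(Y,X)}\lesssim c\,|\lambda-\omega|^{\kappa-1}.
\]
Here $Q$ is $R-\tilde R$, $R$ or $\tilde R$, the pair $(\kappa,Y)$ is the one
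appearing in the estimate to be proved, and $c=D$ for the first estimate and
$c=1$ for the others. Differentiation under the integral shows that
$\Psi\in C^1((0,T];\calL(Y,X))$. For $t\in(0,T]$, move the contour in the
integrals for $\Psi(t)$ and $\Psi'(t)$ to $\omega+t^{-1}\Gamma$ and
substitute $\lambda=\omega+z/t$. This gives
\[
t^\kappa\big(\|\Psi(t)\|+t\|\Psi'(t)\|\big)
\lesssim c\int_\Gamma(1+|z|)\,|z|^{\kappa-1}e^{\operatorname{Re}z}\,|dz|
\lesssim c.\qedhere
\]
\end{proof}

\begin{thebibliography}{10}

\bibitem{Bie}
A.~Bielecki, \emph{Une remarque sur la m\'ethode de
Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations
diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III \textbf{4}
(1956), 261--264.

\bibitem{CH}
S.~Cox and E.~Hausenblas, \emph{A perturbation result for quasi-linear
stochastic differential equations in UMD Banach spaces}, arXiv:1203.1606
(2012). Published, with ``semi-linear'' in the title, in J. Evol. Equ.
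\textbf{13} (2013). Statement numbers refer to the arXiv version.

\bibitem{CH2}
S.~Cox and E.~Hausenblas, \emph{Pathwise space approximations of semi-linear
parabolic SPDEs with multiplicative noise}, Int. J. Comput. Math. \textbf{89}
(2012); corrected version, arXiv:1812.07419.

\bibitem{CN}
S.~Cox and J.~van Neerven, \emph{Pathwise H\"older convergence of the
implicit Euler scheme for semi-linear SPDEs with multiplicative noise},
arXiv:1201.4465.

\bibitem{KNVW}
N.~Kalton, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Embedding
vector-valued Besov spaces into spaces of $\gamma$-radonifying operators},
Math. Nachr. \textbf{281} (2008); arXiv:math/0610620.

\bibitem{KN}
M.~Kunze and J.~van Neerven, \emph{Approximating the coefficients in
semilinear stochastic partial differential equations}, J. Evol. Equ.
\textbf{11} (2011); arXiv:1003.1876.

\bibitem{NVW07}
J.~van Neerven, M.~Veraar and L.~Weis, \emph{Stochastic integration in UMD
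Banach spaces}, Ann. Probab. \textbf{35} (2007), 1438--1478.

\bibitem{NVW08}
J.~van Neerven, M.~Veraar and L.~Weis, \emph{Stochastic evolution equations
in UMD Banach spaces}, J. Funct. Anal. \textbf{255} (2008), 940--993.

\bibitem{Pazy}
A.~Pazy, \emph{Semigroups of Linear Operators and Applications to Partial
Differential Equations}, Applied Mathematical Sciences 44, Springer, New
York, 1983.

\bibitem{PV}
M.~Pronk and M.~Veraar, \emph{A new approach to stochastic evolution
equations with adapted drift}, J. Differential Equations \textbf{256} (2014);
arXiv:1312.0889.

\end{thebibliography}

\end{document}
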